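\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\let\Im\relax
\DeclareMathOperator\Im{Im}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\res{res}
\DeclareMathOperator\cf{cf}
\newcommand\Qt{\widetilde Q}
\newcommand\M{\mathfrak M}
\newcommand\fP{\mathfrak P}
\newcommand\fS{\mathfrak S}
\newcommand\Z{\mathfrak Z}
\newcommand\CC{\mathbb C}
\newcommand\dd{\mathrm d}
\newcommand\Rst{\check R^{\mathrm{st}}}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title[The higher spin $R$-matrix from interpolation]{The geometric higher spin $\mathfrak{sl}_2$ $R$-matrix from Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

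\begin{document}

\begin{abstract}
Bykov and Zinn-Justin constructed a stable basis in the equivariant homology of the singular varieties attached to two sites of spin $\frac\ell2$, and computed the resulting $R$-matrix. We give a short proof of their theorem. Each stable class is a single Euler class, and the contributions of the singular fixed points are forced by Lagrange interpolation. The argument also identifies the result, for every $\ell$, with the usual rational $\mathfrak{sl}_2$ $R$-matrix.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{MO}, Maulik and Okounkov obtained rational $R$-matrices as transition matrices between stable bases in the cohomology of quiver varieties. For $\mathfrak{sl}_2$ this gives the chain of spin $\frac12$. The spaces that Nekrasov and Shatashvili \cite{NS} proposed for spin $\frac\ell2$ are singular, and the theory of \cite{MO} does not apply to them. Bykov and Zinn-Justin \cite{BZJ} proved that for two sites a stable basis nevertheless exists and is unique, and they computed its $R$-matrix. Later work has gone through critical cohomology. In that setting Yang and Zinn-Justin \cite{YZJ} constructed a Yangian action and weight functions for arbitrary spins, and Cao, Okounkov, Zhou and Zhou \cite{COZZ1,COZZ2} developed a general theory of stable envelopes, with higher spin among its examples.

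Here we return to the theorem of \cite{BZJ}, which is about explicit cycles on the singular varieties themselves. Its original proof finds the attracting sets by induction, presents three families of schemes as complete intersections in a chart around each fixed point, and verifies two summation identities by taking residues. We replace these steps with two observations.
\begin{itemize}
\item The $j^{\rm th}$ stable subscheme is the zero scheme of a section of a vector bundle on $\fP_j\times\CC^k$, where $\fP_j$ is a projective variety of dimension $j$.
\item $\fP_j$ has only $j+1$ fixed points. Its localization coefficients are therefore all determined by any one of them, and one of the points is smooth.
\end{itemize}
Nothing has to be computed at a singular point, and the inverse of the localization matrix comes from the same interpolation argument as the matrix itself. We use only definitions from \cite{BZJ}. The outside inputs are equivariant localization, the Euler class formula for a regular section, and the fact that the nilpotent cone is a complete intersection. We also prove that the geometric $R$-matrix is the one of Kulish, Reshetikhin and Sklyanin \cite{KRS}, a comparison which \cite{BZJ} carries out for $\ell=2$. Like the theorem of \cite{BZJ}, everything below concerns two sites.

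The paper is organized as follows. In section~\ref{sec:AG} we recall the varieties, describe their points as modules over $\CC[t]/t^\ell$, and state the theorem. Section~\ref{sec:R} contains the proof. The attracting sets are found in sec.~\ref{sec:att}, and the two observations above are proved in secs.~\ref{sec:res} and~\ref{sec:sub}. The $R$-matrix is computed in sec.~\ref{sec:RR} and compared with the usual one in sec.~\ref{sec:comp}. The proof is written for weight spaces up to half-filling; Appendix~\ref{app} gives the symmetry that covers the others.

\section{Algebro-geometric setting}\label{sec:AG}

\subsection{The varieties}
Fix $\ell\ge1$ and $0\le k\le2\ell$, and put $d=\min(k,2\ell-k)$. Let $V$ be a complex vector space of dimension $k$, and let $W=\CC^2$, with basis $e_1,e_2$. A triple $Q\in\Hom(W,V)$, $\Qt\in\Hom(V,W)$, $\Phi\in\End V$ is \emph{stable} if $\bigcap_i\Ker\Qt\Phi^i=0$. The stable critical points of $\tr(Q\Qt\Phi^\ell)$, up to change of basis, form the scheme
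\begin{equation}\label{eq:M}
\M=\Big\{(Q,\Qt,\Phi)\text{ stable}:\ \Phi^\ell=0,\ \sum_{i=0}^{\ell-1}\Phi^{\ell-1-i}Q\Qt\Phi^i=0\Big\}\Big/GL(V).
\end{equation}
Let $\M_1^o\subset\M$ be the locus where $\Phi$ has the largest possible Jordan type, namely $(k)$ for $k\le\ell$ and $(\ell,k-\ell)$ for $k>\ell$, and where $Q\Qt$ is tangent to the conjugacy class of $\Phi$. The last condition reads
\begin{equation}\label{eq:mm}
\tr(BQ\Qt)=0\qquad\text{for all $B\in\End V$ commuting with $\Phi$}.
\end{equation}
The variety studied in \cite{BZJ} is the closure $\M_1$ of $\M_1^o$.

In a gauge where $\Phi$ is a fixed matrix $\Phi_0$, \eqref{eq:mm} is the moment map equation for the centralizer of $\Phi_0$, which acts freely on stable pairs $(Q,\Qt)$. Thus $\M_1^o$ is smooth, with symplectic form induced by $\tr(\dd Q\wedge\dd\Qt)$. For $k\le\ell$ the centralizer has dimension $k$, so $\dim\M_1=4k-2k=2k$. A subvariety of $\M_1$ is called \emph{Lagrangian} if it is the closure of a Lagrangian subvariety of $\M_1^o$.

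\subsection{Parametrization by submodules}\label{sec:param}
Let $A=\CC[t]/t^\ell$ and $E=Ae_1\oplus Ae_2$, and write $\res$ for the coefficient of $t^{\ell-1}$. Stability says that the map
\[
\iota:V\to E,\qquad v\mapsto\sum_{i=0}^{\ell-1}t^{\ell-1-i}\,\Qt\Phi^iv
\]
is injective. Since $\iota\Phi=t\iota$, we may regard $V$ as a submodule of $E$, with $\Phi=t$ and $\Qt=\res$. Every $k$-dimensional submodule arises in this way. The map $Q$ extends to an $A$-linear map $U:E\to V\subset E$, with matrix $U=\sum_it^{\ell-1-i}u_i$, where $u_i=\Qt\Phi^iQ$. The sum in \eqref{eq:M} is the restriction of $U$ to $V$. These constructions work in families, so that, as schemes,
\begin{equation}\label{eq:MU}
\M=\{(V,U):\ V\subset E\text{ a submodule},\ \dim V=k,\ U\in\End_AE,\ \Im U\subset V\subset\Ker U\}.
\end{equation}
The underlying map to $T^*Gr(k,2\ell)$ is noted in \cite[Sect.~3.1]{BZJ}. The dictionary between nilpotent operators and submodules is classical \cite{Lus}, and appears for these spaces in \cite[Sect.~2.1]{YZJ}.

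For $0\le a,b\le\ell$ we set
\[
E_{a,b}=At^{\ell-a}e_1\oplus At^{\ell-b}e_2,\qquad\dim E_{a,b}=a+b.
\]
By the theory of elementary divisors, a submodule of Jordan type $(a,b)$ is carried to $E_{a,b}$ by an element of $GL(2,A)$. The determinant of two vectors of $E_{a,b}$ is divisible by $t^{2\ell-a-b}$, whence
\begin{equation}\label{eq:det}
\det(v,v')=0\qquad\text{for all }v,v'\in V,\quad\text{if }k\le\ell.
\end{equation}

\subsection{Torus action, localization}\label{sec:tor}
The group $GL(W)\times\CC^\times\times\CC^\times$ acts on $\M$, the last two factors scaling $\Phi$ and $Q$. Let $\hat T$ be its diagonal torus, with weights $z_1,z_2,\varphi,\varepsilon$, and put $z=z_1-z_2$. Let $T\subset\hat T$ be the subtorus $\varepsilon=-\ell\varphi$. The vector $t^{\ell-1-i}e_a\in E$ has weight $z_a+i\varphi$, and the $(a,b)$ entry of $u_i$ has weight $z_a-z_b+i\varphi+\varepsilon$.

On $T$, the former weights remain distinct and the latter remain nonzero. A fixed point of either torus thus has $U=0$ and $V=E_{a,b}$ with $a+b=k$. We call these points $p_0,\dots,p_d$, in order of increasing $b$.

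We work in equivariant Borel--Moore homology, and use the following standard facts \cite{Br1,Br2}. Let a torus act on a quasi-projective variety $X$ with finitely many fixed points. After inverting the nonzero weights, every class has a unique expansion $\gamma=\sum_p\cf_p(\gamma)[p]$, compatible with closed embeddings. Moreover:
\begin{itemize}
\item $\cf_p(\alpha\cap\gamma)=\alpha|_p\cf_p(\gamma)$ for every equivariant cohomology class $\alpha$.
\item If $X$ is projective, then $\int\gamma=\sum_p\cf_p(\gamma)$ vanishes when $\gamma$ has positive homological degree.
\item If $X$ is smooth at $p$, then $\cf_p[X]$ is the inverse of the product of the tangent weights.
\item If $F$ is a representation with no zero weight, then $\cf_{(p,0)}[X\times F]$ is $\cf_p[X]$ divided by the product of the weights of $F$.
\end{itemize}
We abbreviate $\cf_{p_i}$ to $\cf_i$.

\subsection{The attracting scheme}\label{sec:attsch}
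Let $\Z_j$ be the set of points of $\M$ that tend to $p_j$ under $\mathrm{diag}(s,1)\in GL(W)$ as $s\to0$. The limit of $V$ is the direct sum of $V\cap Ae_1$ and the projection of $V$ to $Ae_2$. The matrix $U$ tends to $0$ exactly when it is strictly upper triangular, that is, when $Ue_1=0$ and $q=Ue_2$ lies in $Ae_1$. In that case $Uv=\det(q,v)e_1$. So the $\Z_j$ partition the \emph{attracting scheme}
\begin{equation}\label{eq:Z}
\Z=\{(V,q):\ q\in Ae_1,\ q\in V,\ \det(q,V)=0\}\subset\M
\end{equation}
according to the value of $V\cap Ae_1$.

If $p_j=E_{a,b}$, let $\fP_j$ be the projective variety of $k$-dimensional submodules $V\supset E_{a,0}$, with its reduced structure. It consists of those $V$ whose limit is one of $p_0,\dots,p_j$. The \emph{stable subscheme} $\fS_j$ of \cite{BZJ} is the scheme-theoretic preimage of $\fP_j$ in $\Z$. It is in general not reduced.

\subsection{The stable basis}
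Following \cite{BZJ}, a \emph{stable basis} is a family of classes $S_0,\dots,S_d\in H^T_{2d}(\M_1)$ such that
\begin{enumerate}[(i)]
\item $S_j$ is pushed forward from $\Z_0\sqcup\dots\sqcup\Z_j$;
\item $\cf_j(S_j)=\cf_j[\overline{\Z_j}]$;
\item $\cf_i(S_j)|_{\varphi=0}=0$ for $i<j$.
\end{enumerate}
The permutation $w\in GL(W)$ of $e_1$ and $e_2$ acts on homology semilinearly, exchanging $z_1$ and $z_2$. The \emph{$R$-matrix} is defined by $wS_j=\sum_r\check R_{rj}S_r$.

We write $[x]_a^b=\prod_{m=a}^b(x+m\varphi)$, an empty product being $1$.

\begin{thm}
Let $\ell\ge1$ and $0\le k\le2\ell$.
\begin{enumerate}[(a)]
\item The irreducible components of $\Z$ are $\overline{\Z_0},\dots,\overline{\Z_d}$. They are Lagrangian subvarieties of $\M_1$, and $p_i\in\overline{\Z_j}$ if and only if $i\le j$.
\item There is a unique stable basis, namely $S_j=[\fS_j]=\sum_{i\le j}\binom ji[\overline{\Z_i}]$. For $i\le j$,
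\begin{equation}\label{eq:S}
\cf_i[\fS_j]=\binom ji\frac{[\varepsilon]_i^{j-1}}{[\varepsilon+z]_0^{d-i-1}\,[z]_{d-2i+1}^{d-i}\,[-z]_{2i-d+1}^{i+j-d}}.
\end{equation}
\item The $R$-matrix is
\begin{equation}\label{eq:R}
\check R_{rj}=\sum_{i=\max(r,d-j)}^d\binom ir\binom j{d-i}
\frac{[\varepsilon]_r^{i-1}\,[\varepsilon]_{d-i}^{j-1}\,[\varepsilon+z]_0^{d-i-1}\,[z]_{d-i-r+1}^{d-i}}
{[\varepsilon-z]_0^{i-1}\,[-z]_{2i-d+1}^{i}\,[z]_{d-2i+1}^{j-i}}.
\end{equation}
\item At $\varepsilon=-\ell\varphi$, this is the matrix of the usual spin-$\frac\ell2$ $R$-matrix on the $k^{\rm th}$ weight space of $\CC^{\ell+1}\otimes\CC^{\ell+1}$, in the basis \eqref{eq:basis} below.
\end{enumerate}
Formulae \eqref{eq:S} and \eqref{eq:R} hold for the $\hat T$-equivariant classes $[\fS_j]$, that is, with $\varepsilon$ free.
\end{thm}

Parts (a)--(c) are the results of \cite[Sect.~4]{BZJ}.

\section{Computing the $R$-matrix}\label{sec:R}
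By Lemma~\ref{lem:dual} in the appendix, it is enough to prove (a)--(c) for $k\le\ell$, and we assume this inequality unless stated otherwise. Then $d=k$ and $p_j=E_{k-j,j}$.

Let $c$ be the equivariant first Chern class of the tautological bundle $V$. Its value at $p_j$ is the sum of the weights of $E_{k-j,j}$,
\[
\lambda_j=(k-j)z_1+jz_2+\Big(\tbinom k2-j(k-j)\Big)\varphi,
\]
so that
\begin{equation}\label{eq:lam}
\lambda_m-\lambda_i=(i-m)\big(z+(k-i-m)\varphi\big).
\end{equation}

\subsection{An example: \texorpdfstring{$k=\ell=2$}{k=l=2}}
Here $\fP_2$ is a quadric cone with vertex $p_1$, and \cite[Sect.~4.2]{BZJ} reads off $\cf_1[\fP_2]$ from the equation of the cone. One can find it without looking at the vertex. On a surface, $1$ and $c$ integrate to zero. These two linear relations say that $\cf_i[\fP_2]\prod_{m\ne i}(\lambda_m-\lambda_i)$ is the same for $i=0,1,2$. At the smooth point $p_2$ the tangent weights are $z$ and $z-\varphi$, so the common value is $2$, and
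\[
\cf_1[\fP_2]=\frac2{(\varphi+z)(\varphi-z)}.
\]
Sec.~\ref{sec:res} runs this argument in general.

\subsection{Attracting sets}\label{sec:att}
\begin{lem}\label{lem:P}
Every $V\in\fP_j$ lies in $E_{k,j}$. The variety $\fP_j$ is irreducible and Cohen--Macaulay, of dimension $j$.
\end{lem}
\begin{proof}
The module $V/E_{k-j,0}$ has dimension $j$, so $t^j$ kills it. The kernel of $t^j$ on $E/E_{k-j,0}$ is $E_{k,j}/E_{k-j,0}\cong(\CC[t]/t^j)^2$. This proves the first claim, and identifies $\fP_j$ with the variety of all $j$-dimensional submodules of $(\CC[t]/t^j)^2$. By sec.~\ref{sec:param}, such a submodule together with a basis is the same as a stable pair $(\Qt,\Phi)$, with $\Phi$ in the cone $\mathcal N$ of nilpotent $j\times j$ matrices. So a principal $GL(j)$-bundle over $\fP_j$ is open in $\CC^{2j}\times\mathcal N$. The variety $\mathcal N$ is an irreducible complete intersection of dimension $j^2-j$ \cite{Kos}, and the lemma follows.
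\end{proof}

\begin{prop}\label{prop:Z}
One has $\overline{\Z_j}=\fP_j\times E_{k-j,0}$, and this is a Lagrangian subvariety of $\M_1$.
\end{prop}
\begin{proof}
By \eqref{eq:det} and \eqref{eq:Z}, $\Z_j=\fP_j^o\times E_{k-j,0}$, where $\fP_j^o\subset\fP_j$ is the open neighbourhood of $p_j$ on which $V\cap Ae_1=E_{k-j,0}$. By Lemma~\ref{lem:P}, its closure is $\fP_j\times E_{k-j,0}$, which is irreducible of dimension $k$.

The points of $\overline{\Z_j}$ at which $\Phi$ has a single Jordan block form an open subset. It contains $p_0$, so it is dense. At such a point the commutant of $\Phi$ is $\CC[\Phi]$, and $\tr(\Phi^iQ\Qt)=\tr u_i=0$. Hence this subset lies in $\M_1^o$. On it we have $E_{k-j,0}=\Ker\Phi^{k-j}$, because $V$ has only one submodule of each dimension. In the gauge $\Phi=\Phi_0$, the columns $Q_1,Q_2$ of $Q$ and the second row $\Qt_2$ of $\Qt$ therefore satisfy
\[
Q_1=0,\qquad Q_2\in\Ker\Phi_0^{k-j},\qquad\Qt_2\big(\Ker\Phi_0^{k-j}\big)=0.
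\]
The form $\tr(\dd Q\wedge\dd\Qt)$ vanishes on this linear space.
\end{proof}

The $\overline{\Z_j}$ cover $\Z$ and have the same dimension, and $p_i\in\fP_j$ exactly when $i\le j$. This proves~(a).

\subsection{Localization by interpolation}\label{sec:res}
Products of factors $\lambda_m-c$ are a known tool for manifolds with the minimal number of fixed points, see e.g.\ \cite{Tol}. They serve equally well on the singular varieties $\fP_j$.

\begin{prop}\label{prop:P}
For $0\le i\le j\le k$,
\begin{equation}\label{eq:P}
\cf_i[\fP_j]=\frac{j!}{\prod_{m\le j,\,m\ne i}(\lambda_m-\lambda_i)}
=\frac{\binom ji}{[z]_{k-2i+1}^{k-i}\,[-z]_{2i-k+1}^{i+j-k}}.
\end{equation}
Furthermore, for $0\le r,j\le k$,
\begin{equation}\label{eq:N}
\sum_i\cf_i[\fP_j]\prod_{m<r}(\lambda_m-\lambda_i)=j!\,\delta_{rj}.
\end{equation}
\end{prop}
\begin{proof}
A submodule lies in $\fP_j^o$ when, modulo $E_{k-j,0}$, it is the graph of an $A$-linear map $E_{0,j}\to E_{k,0}/E_{k-j,0}$. Thus $\fP_j^o$ is the vector space of these maps, with origin $p_j$. The generator $t^{\ell-j}e_2$ of $E_{0,j}$ has weight $z_2+(j-1)\varphi$. It may be sent to any vector of the target, whose weights are $z_1+(k-1-m)\varphi$ for $0\le m<j$. The tangent weights at $p_j$ are therefore
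\[
z+(k-j-m)\varphi=\frac{\lambda_m-\lambda_j}{j-m},\qquad0\le m<j.
\]
This gives the first equality of \eqref{eq:P} for $i=j$.

Now let $f$ be a polynomial of degree at most $j$, with coefficients in $H^*_{\hat T}(\mathrm{pt})$. Since $\dim\fP_j=j$, the integral
\[
\int f(c)\cap[\fP_j]=\sum_{i\le j}f(\lambda_i)\cf_i[\fP_j]
\]
depends only on the coefficient of $c^j$ in $f$. The polynomials $f_i=\prod_{m\le j,\,m\ne i}(\lambda_m-c)$ all have the same leading coefficient. So $f_i(\lambda_i)\cf_i[\fP_j]$ is independent of $i$, and we have just seen that it is $j!$ at $i=j$. This proves the first equality of \eqref{eq:P}; the second is \eqref{eq:lam}.

The choice $f=\prod_{m<r}(\lambda_m-c)$ gives \eqref{eq:N} for $r\le j$. For $r>j$, every term of \eqref{eq:N} is zero.
\end{proof}

\subsection{Stable subschemes as zero loci}\label{sec:sub}
The next proposition is a global form of the complete intersection property found chart by chart in \cite{BZJ}. Euler classes play a similar role in the shuffle formulae for stable envelopes and weight functions \cite{Bot,YZJ}.

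\begin{prop}\label{prop:S}
$\fS_j$ is the zero scheme of the section $(V,q)\mapsto q\bmod V$ of the rank $j$ bundle $E_{k,j}/V$ on $\fP_j\times E_{k,0}$. Consequently, for $i\le j$,
\begin{equation}\label{eq:SP}
\cf_i[\fS_j]=\frac{[\varepsilon]_i^{j-1}}{[\varepsilon+z]_0^{k-i-1}}\,\cf_i[\fP_j].
\end{equation}
\end{prop}
\begin{proof}
The relations $\det(V,V)=0$ and $V\subset E_{k,j}$ hold at every point of $\fP_j$. As $\fP_j$ is reduced, they hold for the tautological bundle. Over $\fP_j$, the equation $q\in V$ in \eqref{eq:Z} therefore implies, scheme-theoretically, both $\det(q,V)=0$ and $q\in Ae_1\cap E_{k,j}=E_{k,0}$. This is the first claim.

The variety $\fP_j\times E_{k,0}$ is Cohen--Macaulay of dimension $j+k$, and the zero set $\Z_0\sqcup\dots\sqcup\Z_j$ has dimension $k$. Hence the section is regular, and the class of its zero scheme is the Euler class of the bundle capped with $[\fP_j\times E_{k,0}]$ \cite[Prop.~14.1]{Ful}.

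Because $q$ is the second column of $U$, the weights of $E_{k,0}$ and of the bundle are those inherited from $E$, shifted by $\varepsilon-z_2$. The product of the weights of $E_{k,0}$ is then $[\varepsilon+z]_0^{k-1}$. For the fibre $E_{k,j}/E_{k-i,i}$ at $p_i$ it is $[\varepsilon+z]_{k-i}^{k-1}\,[\varepsilon]_i^{j-1}$. Their ratio is the factor in \eqref{eq:SP}.
\end{proof}

Equations \eqref{eq:P} and \eqref{eq:SP} give \eqref{eq:S}. The rest of (b) is the following statement.

\begin{prop}\label{prop:stab}
The classes $[\fS_j]$ form the unique stable basis, and $[\fS_j]=\sum_{i\le j}\binom ji[\overline{\Z_i}]$.
\end{prop}
\begin{proof}
Condition (i) holds by definition. By Prop.~\ref{prop:Z},
\begin{equation}\label{eq:ZP}
\cf_i[\overline{\Z_j}]=\frac{\cf_i[\fP_j]}{[\varepsilon+z]_0^{k-j-1}},
\end{equation}
which agrees with \eqref{eq:SP} at $i=j$. This is (ii). On $T$, setting $\varphi=0$ also sets $\varepsilon=0$. The numerator of \eqref{eq:S} then vanishes for $i<j$, while its denominator becomes $\pm z^{k+j-i}$. This is (iii).

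Conversely, let $(S_j)$ be any stable basis. By (i), $S_j$ comes from the top homology of a $k$-dimensional variety, so $S_j=\sum_{i\le j}n_{ij}[\overline{\Z_i}]$ with integers $n_{ij}$. At $\varphi=0$, equations \eqref{eq:P}, \eqref{eq:ZP} and conditions (ii), (iii) give
\[
\cf_i[\overline{\Z_j}]=(-1)^{j-i}\binom jiz^{-k},\qquad\cf_i(S_j)=\delta_{ij}\,z^{-k}.
\]
Thus $(n_{ij})$ is the inverse of the matrix $\big((-1)^{j-i}\binom ji\big)$, that is, $n_{ij}=\binom ji$.
\end{proof}

\subsection{\texorpdfstring{$R$}{R}-matrix}\label{sec:RR}
Let $S$ be the matrix with entries $S_{ij}=\cf_i[\fS_j]$, with $\varepsilon$ free. Since $[\varepsilon]_i^{j-1}=[\varepsilon]_0^{j-1}/[\varepsilon]_0^{i-1}$, equation \eqref{eq:SP} says that $S$ is obtained from $(\cf_i[\fP_j])$ by rescaling rows and columns. The latter matrix is inverted by \eqref{eq:N}. Hence $S^{-1}$ is upper triangular, and for $r\le i$
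\[
(S^{-1})_{ri}=\frac{[\varepsilon]_0^{i-1}\,[\varepsilon+z]_0^{k-i-1}}{r!\,[\varepsilon]_0^{r-1}}\prod_{m<r}(\lambda_m-\lambda_i)
=\binom ir[\varepsilon]_r^{i-1}\,[\varepsilon+z]_0^{k-i-1}\,[z]_{k-i-r+1}^{k-i}.
\]
As $w$ exchanges $p_i$ with $p_{k-i}$ and $z$ with $-z$,
\[
\check R_{rj}=\sum_i(S^{-1})_{ri}\;\big(S_{k-i,j}|_{z\to-z}\big).
\]
This is \eqref{eq:R}, term by term. Every factor of every denominator involves $z$, so we may set $\varepsilon=-\ell\varphi$. This proves (c).

\subsection{Comparison with the usual \texorpdfstring{$R$}{R}-matrix}\label{sec:comp}
Now set $\varepsilon=-\ell\varphi$. Let $J_{ab}$ be the matrix units of $\mathfrak{gl}_2$, acting on $\mathrm{Sym}^\ell W\cong\CC^{\ell+1}$. With $v_0=e_1^\ell$ and $v_a=J_{21}^av_0$ one has
\[
J_{22}v_a=av_a,\qquad J_{12}v_a=a(\ell-a+1)v_{a-1},\qquad wv_a=\frac{a!}{(\ell-a)!}\,v_{\ell-a}.
\]
The Lax operator and the two-site monodromy matrix are
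\[
L_{ab}(x)=x\delta_{ab}+\varphi J_{ab},\qquad
\mathsf T_{ab}(x;z_1,z_2)=\sum_{m=1}^2L_{am}(x+z_1)\otimes L_{mb}(x+z_2).
\]
The usual $R$-matrix \cite{KRS,Fad} is an operator $\Rst(z)$ on $\CC^{\ell+1}\otimes\CC^{\ell+1}$, rational in $z/\varphi$, which commutes with $GL(W)$, is normalized to fix $v_0\otimes v_0$, and satisfies
\begin{equation}\label{eq:RTT}
\mathsf T_{ab}(x;z_1,z_2)\,\Rst(z)=\Rst(z)\,\mathsf T_{ab}(x;z_2,z_1).
\end{equation}
We identify the localized homology of $\M_1$ with the $k^{\rm th}$ weight space by
\begin{equation}\label{eq:basis}
S_j=\begin{cases}
(-1)^j\,v_{k-j}\otimes v_j,&k\le\ell,\\
(-1)^j\,wv_j\otimes wv_{d-j},&k>\ell.
\end{cases}
\end{equation}
As in the smooth case \cite[Ch.~10]{MO}, the link between the two sides is multiplication by a divisor class.

\begin{prop}
Under \eqref{eq:basis}, $\check R=\Rst$ for all $0\le k\le2\ell$.
\end{prop}
\begin{proof}
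Let $k\le\ell$ first. Let $\tau$ be the semilinear map that exchanges $z_1$ and $z_2$ and fixes every $S_j$, so that $w$ acts on homology as $\check R\tau$. This map commutes with $c$ and fixes $[\fP_k]$, because the tautological bundle is $GL(W)$-equivariant and $\fP_k$ is $GL(W)$-invariant. The $\lambda_i$ are distinct and the $\cf_i[\fP_k]$ are nonzero, so the classes $c^m\cap[\fP_k]$, $0\le m\le k$, form a basis. It is thus enough to show that $\Rst\tau$ also commutes with $c$ and fixes $[\fP_k]$.

By \eqref{eq:P} and \eqref{eq:SP}, $(\lambda_j-\lambda_i)S_{ij}=j\big(\varepsilon+(j-1)\varphi\big)S_{i,j-1}$. In other words,
\[
c\cap S_j=\lambda_jS_j+\varphi\,j(\ell-j+1)\,S_{j-1}.
\]
On the other hand, the definition of $\mathsf T$ gives
\[
\mathsf T_{22}(0;z_1,z_2)\,S_j=\big(z_1+(k-j)\varphi\big)(z_2+j\varphi)\,S_j-\varphi^2j(\ell-j+1)\,S_{j-1}.
\]
So $\mathsf T_{22}(0;z_1,z_2)+\varphi c$ is the scalar $z_1z_2+k\varphi(z_1+z_2)+\binom k2\varphi^2$, which is symmetric in $z_1,z_2$. By \eqref{eq:RTT}, $\Rst\tau$ commutes with $c$. Next, Props.~\ref{prop:Z} and~\ref{prop:stab} give
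\[
[\fP_k]=[\overline{\Z_k}]=\sum_j(-1)^{k-j}\binom kjS_j=(-1)^k(J_{21}\otimes1+1\otimes J_{21})^k\,(v_0\otimes v_0).
\]
This vector is fixed by $\tau$ and by $\Rst$, which settles the case $k\le\ell$.

For $k>\ell$, the matrix $\check R$ is the same as on the $d^{\rm th}$ weight space, by (c). The operator $\Rst$ commutes with $w\otimes w$. It also commutes with the exchange of the two factors, since the tensor product is multiplicity free. The composite of these two maps carries the basis \eqref{eq:basis} for $d$ to the basis for $k$, so $\Rst$ too has the same matrix on both weight spaces.
\end{proof}

This proves (d). In particular, the operator on $\CC^{\ell+1}\otimes\CC^{\ell+1}$ defined by \eqref{eq:R} and \eqref{eq:basis} satisfies the Yang--Baxter equation, because $\Rst$ does \cite{KRS}.

\appendix
\section{The symmetry \texorpdfstring{$k\leftrightarrow2\ell-k$}{between k and 2l-k}}\label{app}
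As in \cite[App.~A]{BZJ}, the symmetry comes from passing to annihilators. We take them with respect to a skew form, which makes the map $GL(W)$-equivariant.

\begin{lem}\label{lem:dual}
There is a $GL(W)\times\CC^\times\times\CC^\times$-equivariant isomorphism between the schemes $\M$ for $k$ and for $2\ell-k$. It preserves $p_j$, $\Z_j$ and $\fS_j$ for each $j$, as well as $\M_1^o$ and its symplectic form.
\end{lem}
\begin{proof}
The form $\res\det(v,v')$ on $E$ is nondegenerate, and the adjoint of $B\in\End_AE$ is $B^\dagger=\tr B-B$. The annihilator $V^\perp$ of a submodule is a submodule, with $E_{a,b}^\perp=E_{\ell-b,\ell-a}$ and $(gV)^\perp=gV^\perp$ for $g\in GL(2,A)$. Define
\[
D(V,U)=(V^\perp,-U^\dagger)=(V^\perp,\,U-\tr U).
\]
The condition $\Im U\subset V\subset\Ker U$ is equivalent to $\Im U^\dagger\subset V^\perp\subset\Ker U^\dagger$. By \eqref{eq:MU}, $D$ is an isomorphism of schemes, with inverse given by the same formula. It is equivariant, since the group only rescales the form and commutes with $u_i\mapsto u_i-\tr u_i$. It sends $p_j$ to $p_j$, hence $\Z_j$ to $\Z_j$ and $\fP_j$ to $\fP_j$. It leaves a strictly upper triangular $U$ unchanged, so it also preserves the schemes $\Z$ and $\fS_j$.

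We turn to $\M_1^o$. The condition on the Jordan type says that $V$ lies in the $GL(2,A)$-orbit of $p_0$, and $D$ preserves it. The $A$-module $E$ is injective, so every $A$-linear map $V\to E$ is the restriction of some $B\in\End_AE$. For such a $B$, the endomorphism $\res\circ B\circ Q$ of $W$ has trace $\res\tr(BU)$. Thus \eqref{eq:mm} becomes
\[
\res\tr(BU)=0\qquad\text{for all $B\in\End_AE$ with $BV\subset V$}.
\]
Taking for $B$ the scalars in $A$ gives $\tr U=0$, so $D(V,U)=(V^\perp,U)$ on $\M_1^o$. Since $B+B^\dagger$ is a scalar, $V$ and $V^\perp$ are preserved by the same $B$. Hence $D$ preserves $\M_1^o$.

Finally, in the gauge $\Phi=\Phi_0$, a tangent vector to $\M_1^o$ changes $\iota$ by $B\iota$ for some $B\in\End_AE$. The one-form $\tr(Q\,\dd\Qt)$ takes the value $\res\tr(BU)$ on it, and by the last display this depends only on the resulting motion of $V$. The same $B$ gives the motion of $V^\perp$. So $D$ preserves this one-form, and with it the symplectic form, which is its differential.
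\end{proof}

\begin{thebibliography}{COZZ2}

\bibitem[Bot]{Bot}
T.~M. Botta, \emph{Framed cohomological Hall algebras and cohomological stable envelopes}, arXiv:2207.06280.

\bibitem[Br1]{Br1}
M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem[Br2]{Br2}
M.~Brion, \emph{Poincar\'e duality and equivariant (co)homology}, Michigan Math. J. \textbf{48} (2000), 77--92.

\bibitem[BZJ]{BZJ}
D.~Bykov and P.~Zinn-Justin, \emph{Higher spin $\mathfrak{sl}_2$ $R$-matrix from equivariant (co)homology}, Lett. Math. Phys. \textbf{110} (2020), 2435--2470, arXiv:1904.11107.

\bibitem[COZZ1]{COZZ1}
Y.~Cao, A.~Okounkov, Y.~Zhou and Z.~Zhou, \emph{Stable envelopes for critical loci}, arXiv:2512.23929.

\bibitem[COZZ2]{COZZ2}
Y.~Cao, A.~Okounkov, Y.~Zhou and Z.~Zhou, \emph{Shifted quantum groups via critical stable envelopes}, arXiv:2601.01518.

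\bibitem[Fad]{Fad}
L.~D. Faddeev, \emph{How algebraic Bethe ansatz works for integrable model}, Les Houches lectures (1995), arXiv:hep-th/9605187.

\bibitem[Ful]{Ful}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Kos]{Kos}
B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[KRS]{KRS}
P.~P. Kulish, N.~Yu. Reshetikhin and E.~K. Sklyanin, \emph{Yang--Baxter equation and representation theory:~I}, Lett. Math. Phys. \textbf{5} (1981), 393--403.

\bibitem[Lus]{Lus}
G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. \textbf{42} (1981), 169--178.

\bibitem[MO]{MO}
D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019), arXiv:1211.1287.

\bibitem[NS]{NS}
N.~Nekrasov and S.~Shatashvili, \emph{Quantum integrability and supersymmetric vacua}, Prog. Theor. Phys. Suppl. \textbf{177} (2009), 105--119.

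\bibitem[Tol]{Tol}
S.~Tolman, \emph{On a symplectic generalization of Petrie's conjecture}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3963--3996, arXiv:0903.4918.

\bibitem[YZJ]{YZJ}
Y.~Yang and P.~Zinn-Justin, \emph{Higher spin representations of the Yangian of $\mathfrak{sl}_2$ and $R$-matrices}, arXiv:2403.17433.

\end{thebibliography}
\end{document}
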